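\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\gen}{\operatorname{gen}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\f}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}

\title[Higher $15$- and $290$-theorems]{Primitive exceptions of quadratic forms and the higher $15$- and $290$-theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive integer is called a (primitive) {\it exception} of a positive definite integer-valued quadratic form if the form does not represent it (primitively). By the $290$-Theorem the first exception is at most $290$, and by the $15$-Theorem it is at most $15$ if the form is classically integral. In this article, we find the corresponding optimal bounds for the $j$-th exception, for all sufficiently large $j$ and for forms of arbitrary rank. They are $2\cdot 17^{2j-1}$ and $2\cdot 5^{2j-1}$, respectively. We also show that primitive exceptions behave differently: the $j$-th one is bounded by a fixed power of $j+1$, and the exponent cannot be smaller than $3$.
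\end{abstract}

\maketitle

\section{Introduction}

Let
$$
f(x_1,\dots,x_r)=\sum_{1\le i\le l\le r} f_{il}x_ix_l \qquad (f_{il}\in\z)
$$
be a positive definite quadratic form. We call $f$ {\it classical} if $f_{il}$ is even whenever $i<l$. A positive integer $n$ is an {\it exception} of $f$ if the equation $f=n$ has no solution in integers, and a {\it primitive exception} if it has no solution in relatively prime integers. We list the exceptions and the primitive exceptions as
$$
e_1(f)<e_2(f)<\cdots \qquad\text{and}\qquad e_1^*(f)<e_2^*(f)<\cdots .
$$
Each list may be empty, finite or infinite. An upper bound for its $j$-th term is understood to apply whenever that term exists.

The $15$-Theorem of Conway and Schneeberger (see \cite{b}) gives $e_1(f)\le 15$ for every classical form, and the $290$-Theorem of Bhargava and Hanke \cite{bh} gives $e_1(f)\le 290$ for every form. Both bounds are optimal. The study of forms with a prescribed number of exceptions goes back to Halmos \cite{h}, who treated diagonal quaternary forms with one exception. Bochnak and Oh \cite{bo} showed how to decide whether a form has only finitely many exceptions. In 2018, Barowsky and her collaborators \cite{bar} proved by computer that exactly $73$ sets of two integers occur as the set of exceptions of a classical form. For general $j$, Chan and Oh \cite{co} proved that only finitely many sets of $j$ integers occur. To our knowledge, it was not known how fast the members of these sets can grow with $j$.

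Forms with finitely many primitive exceptions were studied by Earnest and Gunawardana \cite{eg}. Ju, Kim, Kim, Kim and Oh \cite{j} found the primitive exceptions of each of the $152$ universal classical quaternary forms of this kind. They list the primitive exceptions below $10^5$, and then prove, by arguments adapted to each form, that there are no more. This suggests the following question. If a form of arbitrary rank has been found to have fewer than $j$ exceptions, or primitive exceptions, how far must the search be continued before the list is certain to be complete?

In this article, we prove that for every sufficiently large $j$,
\begin{equation}\label{main}
\max_f\, e_j(f)=2\cdot 17^{2j-1}
\qquad\text{and}\qquad
\max_{f\ \text{classical}} e_j(f)=2\cdot 5^{2j-1},
\end{equation}
where $f$ runs over forms of all ranks (Theorem \ref{thm-main}). The two maxima are attained by
$$
x^2+xy+2y^2+2yz+3z^2+17w^2 \qquad\text{and}\qquad x^2+2y^2+5z^2+15w^2 .
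$$
For primitive exceptions, we prove that there is an absolute constant $A$ such that
\begin{equation}\label{mainprim}
j^{3-\epsilon}\ll_\epsilon \max_f\, e_j^*(f)\le (j+1)^A
\end{equation}
for every $j\ge1$ and every $\epsilon>0$ (Theorems \ref{thm-prim} and \ref{thm-lower}). Hence the search must be exponentially long for ordinary representations, but only polynomially long for primitive ones.

The constant $A$ and the point from which \eqref{main} holds are effectively computable. We have not computed them, and we do not determine the true exponent in \eqref{mainprim}. Note that \eqref{main} fails for $j=1$. On the other hand, the largest integer in the $73$ pairs of \cite{bar} is $250=2\cdot5^3$. Our proofs use no computer calculation, and they do not use the $15$- or the $290$-Theorem.

Several of our tools are well known. Section 2 contains a version of Tartakowsky's theorem with polynomial dependence on the discriminant; sharper estimates of this kind are given in \cite{bd}, \cite{r} and \cite{w}. In Section 3 we escalate to a sublattice of small discriminant and add one vector to remove its local obstructions, as in the finiteness theorems of \cite{kko} and \cite{kmvy}. That an anisotropic prime produces geometric progressions of exceptions is classical, and it plays a role in \cite{bar}, \cite{bo} and \cite{r}. The main points here are a reduction, uniform in the form, to a single anisotropic prime, and the determination of the sparsest set of progressions that can occur. The latter is carried out in Sections 4 and 5.

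We use the language of lattices. A {\it $\z$-lattice} is a free $\z$-module $L$ of finite rank with a positive definite quadratic map $Q:L\to\z$. We call $Q(x)$ the norm of $x$, and put
$$
b(x,y)=Q(x+y)-Q(x)-Q(y).
$$
Thus $L$ is classical if and only if $b$ takes even values. The dual lattice $L^\#$ and the {\it discriminant} $D(L)=\det (b(x_i,x_l))$, where $\{x_i\}$ is a basis, are defined with respect to $b$. The discriminant is even in odd rank, and is congruent to $0$ or $1$ modulo $4$ in rank four. For a sublattice $K$ of $L$ and a vector $v\in L$ outside $\q K$, we have
\begin{equation}\label{had}
D(K+\z v)\le 2Q(v)D(K).
\end{equation}
The {\it primitive closure} of $K$ is $\q K\cap L$. Its discriminant divides $D(K)$, and $K$ is {\it primitive} if it equals its primitive closure.

We write $E(L)$ for the set of exceptions of $L$, and $Q(\gen L)$ for the set of positive integers represented by $L_p=L\otimes\z_p$ for all primes $p$. Diagonal forms are denoted by $\langle a_1,\dots,a_r\rangle$, and
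\begin{gather*}
[a_1,a_2,a_3]=a_1x^2+a_2xy+a_3y^2,\\
(a_1,\dots,a_6)=a_1x^2+a_2y^2+a_3z^2+a_4yz+a_5xz+a_6xy .
\end{gather*}
The number and the sum of the divisors of $n$ are $\tau(n)$ and $\sigma(n)$. The constants $C_i$ and all implied constants are effective, and depend at most on $\epsilon$. For the general theory we refer to \cite{om}, and for quaternion orders to \cite{v}.

\section{Representations by $\z$-lattices of rank four and five}

We will use Hensel's lemma in the following form. Let $K\subset L$ be $\z$-lattices, and let $w\in L_p$ satisfy $b(w,K_p)=p^u\z_p$. Then
\begin{equation}\label{hensel}
Q(w+p^{u+1}y)=Q(w)+p^{2u+1}\bigl(p^{-u}b(w,y)+pQ(y)\bigr)\qquad (y\in K_p).
\end{equation}
Modulo $p$, the expression in parentheses is a nonzero linear form. Hence it maps $K_p$ onto $\z_p$ and carries Haar measure to Haar measure. If $w$ is a primitive vector of $K_p$, then $u\le \ord_pD(K)$, because $D(K)K^\#\subset K$.

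\begin{lem}\label{local}
Let $M$ be a quaternary sublattice of a $\z$-lattice $L$, and let $D=D(M)$.
\begin{itemize}
\item[(i)] If $p\nmid D$, then $M_p$ primitively represents every element of $\z_p$.
\item[(ii)] If $p\mid D$, then for any $w\in L_p$ and any $\delta\in D^5\z_p$, there is a vector $x\in pM_p$ such that $Q(w+x)=Q(w)+\delta$.
\end{itemize}
\end{lem}

\begin{proof}
If $p\nmid D$, then $M_p$ is split by the binary form $xy$. This proves (i).

Let $t=\ord_pD\ge1$ and $b(w,M_p)=p^u\z_p$, where $u=\infty$ is allowed. If $u\le 2t$, then $2u+1\le 5t$ and (ii) follows from \eqref{hensel}. Assume that $u>2t$. Then the orthogonal projection $w_0$ of $w$ to $\q_pM$ lies in $p^{2t+1}M_p^\#\subset p^{t+1}M_p$, and so $Q(w_0)+\delta\in p^{2t+2}\z_p$. A $\z_p$-maximal lattice containing $M_p$ lies in $p^{-t}M_p$, and it represents all of $\z_p$ by 63:18 and 91:3 of \cite{om}. Hence $Q(w_0)+\delta=Q(y)$ for some $y\in pM_p$, and we may take $x=y-w_0$.
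\end{proof}

\begin{lem}\label{tart}
There is a constant $C_0$ with the following property. Let $K$ be a $\z$-lattice of rank $r\in\{4,5\}$ and discriminant $D$. If $n>D^{C_0}$ is primitively represented by $K_p$ for every prime $p$, then $n$ is primitively represented by $K$.
\end{lem}

\begin{proof}
Note that $D\ge2$. Let $K'\in\gen K$, and identify the discriminant forms of $K$ and $K'$. Their vector-valued theta series transform under the same unitary Weil representation. So if $\Theta$ denotes their difference, then $y^{r/4}\|\Theta(z)\|$ is $\mathrm{SL}_2(\z)$-invariant, where $y=\operatorname{Im}z$. Nonzero vectors of the two dual lattices have norm at least $1/(2D)$, so that $O(X^{r/2})$ of them have norm at most $X/(2D)$. Since the constant terms cancel, $\|\Theta(z)\|\ll (D/y)^{r/2}$. Using this for $y\ge\sqrt3/2$, we obtain
$$
y^{r/4}|\theta_K(z)-\theta_{K'}(z)|\le y^{r/4}\|\Theta(z)\|\ll D^{r/2}
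$$
on the whole upper half plane.

If $r=5$, it follows that the $n$-th coefficient of $\theta_K-\theta_{K'}$ is $O(D^{5/2}n^{5/4})$. If $r=4$, then $\theta_K-\theta_{K'}$ is a cusp form of weight $2$ and level dividing $2D$, with a quadratic character and with Petersson norm at most $D^{O(1)}$. By Petersson's formula and Weil's bound (see Chapter 14 of \cite{ik}), its $n$-th coefficient is $\ll D^{O(1)}n^{3/4+\epsilon}$. Let $R^*(K,n)$ be the number of primitive representations of $n$, and let $R^*(\gen K,n)$ be its weighted average over the genus. Averaging over $K'$ and applying M\"obius inversion, we have in both cases
\begin{equation}\label{error}
|R^*(K,n)-R^*(\gen K,n)|\le D^{O(1)}n^{r/2-6/5}.
\end{equation}

By Siegel's formula,
$$
R^*(\gen K,n)=\frac{(2\pi)^{r/2}}{\Gamma(r/2)}\,\frac{n^{r/2-1}}{\sqrt D}\prod_p\beta_p^*,
$$
where $\beta_p^*$ is the density of primitive solutions over $\z_p$. For $p\nmid 2D$, counting solutions modulo $p$ gives $\beta_p^*\ge 1-p^{-2}$ if $p\nmid n$, and $\beta_p^*\ge1-p^{-1}$ if $p\mid n$. For $p\mid 2D$, we apply \eqref{hensel} to a primitive solution and get $\beta_p^*\ge p^{-r(1+\ord_pD)}$. Therefore $R^*(\gen K,n)\ge D^{-O(1)}n^{r/2-11/10}$, and the lemma follows from \eqref{error}.
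\end{proof}

\begin{cor}\label{square}
There is a constant $C_1$ with the following property. Let $K$ and $D$ be as in Lemma \ref{tart}, and let $n\in Q(\gen K)\cap E(K)$. Then $n=ms^2$, where $m\in Q(\gen K)$, $m\le D^{C_1}$, and $K$ is anisotropic at every prime factor of $s$. In particular, $s=1$ if $K$ has rank five.
\end{cor}

\begin{proof}
For each $p$, choose a representation of $n$ by $p^{i_p}$ times a primitive vector of $K_p$, with $i_p$ minimal. Assume that $K_p$ is isotropic, and let $t=\ord_pD$. By \eqref{hensel}, applied to a primitive isotropic vector, $K_p$ primitively represents all of $p^{2t+1}\z_p$. Hence $i_p=0$ if $\ord_pn>2t$, and $i_p\le t$ in any case. Thus $\prod p^{i_p}=gs$, where $g\mid D$ and $s$ is composed of anisotropic primes. The integer $n/(gs)^2$ is an exception of $K$ that is primitively represented at every prime, so it is at most $D^{C_0}$. We take $m=n/s^2$.
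\end{proof}

\section{Primitive exceptions of $\z$-lattices of arbitrary rank}

In this section we put $k=j+1$. If $L$ has at most $j$ (primitive) exceptions up to $n$ and $kq\le n$, then every residue class modulo $q$ contains a positive integer not exceeding $kq$ that is (primitively) represented by $L$.

\begin{lem}\label{escalate}
There is a constant $C_2$ with the following property. If a $\z$-lattice $L$ has at most $j$ exceptions up to $k^{C_2}$, then it has a primitive quaternary sublattice $M$ with $D(M)\le k^{C_2}$.
\end{lem}

\begin{proof}
Let $K$ be a primitive sublattice of rank at most three, and let $T=K\perp\langle1,\dots,1\rangle$ have rank three. By Hilbert reciprocity, $T$ is anisotropic at some prime $p$. This prime divides $D(T)$, so $p\le 8D(K)$. The space $\q_pT$ misses a square class of $\q_p^\times$, and this square class contains a full residue class modulo $4p^2$. Hence $L$ has a vector $v\notin \q K$ with $Q(v)\le 4p^2k$, provided that $4p^2k\le k^{C_2}$. By \eqref{had}, the primitive closure of $K+\z v$ has discriminant at most $512kD(K)^3$. Starting from $K=0$, with $D(K)=1$, we repeat this step four times.
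\end{proof}

\begin{thm}\label{thm-prim}
There is an absolute constant $A$ such that $e_j^*(L)\le (j+1)^A$ for every $\z$-lattice $L$ and every $j\ge1$.
\end{thm}

\begin{proof}
Let $n=e_j^*(L)$. We may assume that $n\ge k^{5C_2+1}$. Since every exception is a primitive exception, Lemma \ref{escalate} gives a primitive quaternary sublattice $M$ with $D=D(M)\le k^{C_2}$. There is a primitive vector $w\in L$ such that
\begin{equation}\label{w}
Q(w)\equiv n \pmod{D^5}\qquad\text{and}\qquad 0<Q(w)\le kD^5 .
\end{equation}
Let $K$ be the primitive closure of $M+\z w$. It has rank four or five, and $D(K)\le 2kD^6$. By Lemma \ref{local}, $n$ is primitively represented by $K_p$ for every $p$; note that $w+x$ is primitive whenever $x\in pM_p$. As $K$ is primitive in $L$, it does not represent $n$ primitively. Therefore $n\le (2kD^6)^{C_0}$ by Lemma \ref{tart}.
\end{proof}

The next proof uses the second moment argument that bounds the typical distance in a Ramanujan graph (see \cite{s}).

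\begin{thm}\label{thm-lower}
For every $\epsilon>0$ and every $j\ge1$, there is a quaternary $\z$-lattice $L$ such that $e_j^*(L)\gg_\epsilon j^{3-\epsilon}$.
\end{thm}

\begin{proof}
We may assume that $\epsilon$ is small and $j$ is large. Let $p\equiv1\pmod{12}$ be a large prime, and let $h=(p-1)/12$. We recall the following facts on the Brandt matrices $B(n)$ of level $p$ (see Chapter 41 of \cite{v}). They are commuting symmetric $h\times h$ matrices, and $2B(n)_{il}$ is the number of representations of $n$ by a quaternary $\z$-lattice $L_{il}$ that is maximal and anisotropic at $p$. The matrix $B(p)$ is a permutation matrix, and $B(pn)=B(p)B(n)$. If $p\nmid n$, then $B(n)$ has the eigenvalue $\sigma(n)$ on constant vectors, and by Eichler's theorem its other eigenvalues have absolute value at most $\tau(n)\sqrt n$.

Let $p\nmid n$. The primitive representations of $n$ and of $pn$ are counted by
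$$
B^*(n)=\sum_{d^2\mid n}\mu(d)B(n/d^2)\qquad\text{and}\qquad B(p)B^*(n).
$$
The eigenvalue of $B^*(n)$ on constant vectors is $\psi=n\prod_{q\mid n}(1+1/q)\ge n$, the product being over primes. Its other eigenvalues are $O(n^{(1+\epsilon)/2})$. If $Z(n)$ is the number of zero entries of $B^*(n)$, then
$$
Z(n)\,\frac{n^2}{h^2}\le\sum_{i,l}\Bigl(B^*(n)_{il}-\frac{\psi}{h}\Bigr)^2\ll hn^{1+\epsilon}.
$$
Hence $Z(n)=0$ for $n>h^4$, and $\sum_nZ(n)\ll h^{3+4\epsilon}$. So some $L=L_{il}$ has only $O(p^{1+4\epsilon})$ primitive exceptions that are not divisible by $p^2$. Every multiple of $p^2$ is a primitive exception of $L$. Choose $p\asymp j^{1/(1+4\epsilon)}$ so that there are at most $j/2$ primitive exceptions of the first kind. Then $e_j^*(L)\ge p^2j/2\gg j^{3-8\epsilon}$.
\end{proof}

The proof of Theorem \ref{thm-prim} also shows that an ordinary exception can exceed a power of $j$ in only one way.

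\begin{thm}\label{structure}
There is a constant $C_3$ with the following property. If $n=e_j(L)>k^{C_3}$, then $L$ has a primitive quaternary sublattice $M$ with $D(M)\le k^{C_3}$ such that
\begin{itemize}
\item[(i)] $n=ms^2$, where $m\le k^{C_3}$ and $M$ is anisotropic at every prime factor of $s$;
\item[(ii)] every vector of $L$ with norm less than $n/k^{C_3}$ lies in $M$.
\end{itemize}
\end{thm}

\begin{proof}
Take $M$ from Lemma \ref{escalate}, and put $D=D(M)\le k^{C_2}$. Choose $w\in L$ satisfying \eqref{w}, and let $K$ be the primitive closure of $M+\z w$. Then $n\in Q(\gen K)$ by Lemma \ref{local}. If $K$ had rank five, Corollary \ref{square} would give $n\le(2kD^6)^{C_1}$, which is false for large $C_3$. Hence $K=M$, and the same corollary gives (i), with $m\in Q(\gen M)$ and $m\le D^{C_1}$.

Suppose that $v\in L$ lies outside $M$ and $Q(v)<n/k^{C_3}$. The component of $Dv$ orthogonal to $M$ belongs to $L$. So $L$ contains $M\perp\langle a\rangle$ for some positive $a\le D^2Q(v)$. Let $g$ be the largest divisor of $s$ with $g^2\mid a$, and put $n'=n/g^2$ and $a'=a/g^2$. Let $P$ be the set of primes at which $M$ is anisotropic; they all divide $D$. For each $p\in P$, either $\ord_pn'=\ord_pm$ or $\ord_pa'\le1$. Let $y$ be the product of those $p\in P$ for which $\ord_pn'=\ord_p(a'D^6)$, and define
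$$
z=D^3y,\qquad \tilde n=n'-a'z^2 .
$$
Since $n'/a'>k^{C_3}/D^2$ and $z^2\le D^8$, we have $\tilde n\ge n'/2>D^{2C_1+9}$ for large $C_3$. Since $n'\in Q(\gen M)$, Lemma \ref{local} shows that $\tilde n\in Q(\gen M)$. For $p\in P$, the integers $n'$ and $a'z^2$ have different orders at $p$, and so
$$
\ord_p\tilde n=\min\bigl(\ord_pn',\ord_p(a'z^2)\bigr)\le\ord_p(mD^9).
$$
If $\tilde n$ were an exception of $M$, then Corollary \ref{square} would give $\tilde n\le D^{C_1}mD^9\le D^{2C_1+9}$. Hence $M$ represents $\tilde n$, and $L$ represents $g^2\tilde n+az^2=n$. This contradiction proves (ii).
\end{proof}

\section{Some properties of anisotropic quaternary $\z$-lattices}

Let $p$ be an odd prime. We say that a quaternary $\z$-lattice $N$ is {\it of type $p$} if $N_p$ is anisotropic and $\z_p$-maximal, that is,
$$
N_p\simeq\langle 1,-\nu,p,-p\nu\rangle
$$
for a nonsquare unit $\nu$. In this case $D(N)/p^2$ is a nonzero square modulo $p$, and
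\begin{equation}\label{radical}
\{x\in N: p\mid Q(x)\}=\{x\in N: b(x,N)\subset p\z\}.
\end{equation}
Following Watson \cite{wa}, we denote by $\lambda_p(N)$ this sublattice with the quadratic map $Q/p$. We use the same notation for orthogonal summands of $N$. The lattice $\lambda_p(N)$ is again of type $p$, it is classical if $N$ is, and $\lambda_p(\lambda_p(N))\simeq N$. Moreover, $N$ represents $pn$ if and only if $\lambda_p(N)$ represents $n$. Therefore
\begin{equation}\label{chains}
E(N)=\{ep^{2i}: e\in F(N),\ i\ge0\},\quad\text{where } F(N)=\{e\in E(N):p^2\nmid e\}.
\end{equation}
If $F(N)$ has $c$ elements, then $e_j(N)$ grows like $(p^{2/c})^j$. Our aim in this section is to maximize $p^{2/c}$.

We will use two facts. First, if $N$ is of type $p$, then $p\mid D(T)$ for every ternary sublattice $T$, since a unimodular ternary $\z_p$-lattice is isotropic. Secondly, a quaternary $\z$-lattice of discriminant $p^2$ with a vector of norm $1$ is a maximal order in the definite quaternion algebra ramified at $p$, with the reduced norm as its quadratic map and the given vector as its identity. Indeed, the underlying space is the norm space of a definite quaternion algebra, which is split at every prime other than $p$. The lattice is then maximal, so locally it is of the form $\alpha\cO\beta$ with $\cO$ a maximal order and $Q(\alpha\beta)$ a unit. If such a lattice contains $1$, then it equals $\alpha\cO\alpha^{-1}$.

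\begin{lem}\label{several}
Let $N$ be of type $p$, and let $s\ge1$ be an integer. If $N$ has at most $s$ exceptions less than $p$, then $p\le 288^s$. If in addition $N$ is classical, then $p\le24^s$.
\end{lem}

\begin{proof}
Suppose that $p$ exceeds the stated bound. Then all the norms chosen below are less than $p$. The lattice $N$ has a nonzero vector of norm at most $s+1$. It represents at least $s+1$ integers in $[1,2s+1]$, whereas a lattice of rank one represents at most $s$ of them. So $N$ has a second, independent vector of norm at most $2s+1$. Let $R$ be the primitive binary sublattice containing the two vectors.

First, assume that $s=1$. Then $R$ is one of the forms in Table \ref{binary}. One of the two integers listed with $R$ is the norm of a vector $v\in N$ outside $R$. For $T=R+\z v$, \eqref{had} gives $p\le D(T)/2\le 115$. If $N$ is classical, then $8\mid D(T)$ and $p\le D(T)/8\le 24$. This is a contradiction.

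\begin{table}[h]
\caption{Binary forms with successive minima at most $2$ and $3$}\label{binary}
\small
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$R$ & $D(R)$ & Two exceptions & $R$ & $D(R)$ & Two exceptions\\ \hline\hline
$[1,0,1]$ & $4$ & $3,6$ & $[2,0,2]$ & $16$ & $1,3$\\
$[1,1,1]$ & $3$ & $2,5$ & $[2,1,2]$ & $15$ & $1,4$\\
$[1,0,2]$ & $8$ & $5,7$ & $[2,2,2]$ & $12$ & $1,3$\\
$[1,1,2]$ & $7$ & $3,5$ & $[2,0,3]$ & $24$ & $1,4$\\
$[1,0,3]$ & $12$ & $2,5$ & $[2,1,3]$ & $23$ & $1,5$\\
$[1,1,3]$ & $11$ & $2,6$ & $[2,2,3]$ & $20$ & $1,4$\\ \hline
\end{tabular}
\end{table}

Now, assume that $s\ge2$, and put $\delta=(s+1)(2s+1)$, so that $D(R)\le4\delta$. Let $q$ be an odd prime factor of $D(R)$ if there is one, and let $q=8$ otherwise. Then $R$ misses at least $q/4$ residue classes modulo $q$. For odd $q$ this holds because $R$ has rank at most one modulo $q$. For $q=8$, either all values of $R$ are even, or an odd multiple of its quadratic form is $X^2+2^iY^2$ for some integral linear forms $X,Y$; the latter misses at least two classes modulo $8$.

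Hence $R$ has more than $s$ exceptions up to $4s+q$, and one of them is represented by $N$. We have $q\le 4\delta$ in general, and $q\le\delta$ in the classical case. As above, we obtain
$$
p\le 16\delta(s+\delta)\le288^s\qquad\text{and}\qquad p\le\delta(4s+\delta)\le24^s,
$$
respectively. This is again a contradiction.
\end{proof}

In the next two lemmas, $N_1$ is of type $p$ and $N_2\simeq\lambda_p(N_1)$. We assume that
\begin{itemize}
\item[$(\ast)$] $N_1\not\simeq N_2$, and among the integers in $[1,10]$ that are prime to $p$, the lattice $N_1$ has no exception and $N_2$ has at most one.
\end{itemize}

\begin{lem}\label{one17}
If $(\ast)$ holds and $p\ge17$, then $p=17$, and $1$ or $2$ is an exception of $N_2$.
\end{lem}

\begin{proof}
Two vectors of norms $1$ and $2$ in $N_1$ span a lattice $R$ isometric to $[1,0,1]$, $[1,1,2]$ or $[1,0,2]$. These lattices are maximal, and they do not represent $3$, $3$ and $5$, respectively. Adding a vector $v\in N_1$ of that norm, we get a ternary lattice $T$ such that $d=D(T)/2$ is a multiple of $p$ and is at most $12$, $21$ and $40$, respectively. The first case is impossible. In the second, $d=p\in\{17,19\}$. In the third, $R_p$ is anisotropic, so $p\equiv5,7\pmod 8$ and $d=p\in\{23,29,31,37\}$. As $d$ is a prime, $T$ is primitive in $N_1$.

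If $\gamma\in R^\#$ is the projection of $v$, then $d=D(R)(Q(v)-Q(\gamma))$. In both remaining cases, the residue of $d$ modulo $D(R)$ determines $\pm\gamma$ modulo $R$. Hence $T$ is determined by $p$, and it is the form given in Table \ref{ternary}.

The form $G$ in that table is $4pQ$ on $T^\#$, written in the dual basis. Its Gram matrix is the adjugate of the matrix of $b$ on $T$. Since the first basis vector of $T$ has norm $1$, we have $G(\xi_1,\xi_2,\xi_3)\ge p\xi_1^2$. So the listed values all come from the binary form $G(0,\xi_2,\xi_3)$, except when $p=23$, in which case $23\xi_1^2$ splits off.

\begin{table}[h]
\caption{Ternary sublattices of $N_1$ and their duals}\label{ternary}
\small
\begin{tabular}{|c|c|c|c|l|}
\hline
$p$ & $T$ & $G$ & $X$ & Values of $G$ in $[1,X]$\\ \hline\hline
$17$ & $(1,2,3,2,0,1)$ & $(20,12,7,-8,4,-12)$ & $16$ & $7,11,12$\\
$19$ & $(1,2,3,0,1,1)$ & $(24,11,7,2,-8,-12)$ & $16$ & $7,11,16$\\
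$23$ & $(1,2,3,1,0,0)$ & $(23,12,8,-4,0,0)$ & $40$ & $8,12,16,23,24,$\\
 & & & & $31,32,35,36,39$\\
$29$ & $(1,2,4,1,1,0)$ & $(31,15,8,-4,-8,2)$ & $28$ & $8,15,19,27$\\
$31$ & $(1,2,4,1,0,0)$ & $(31,16,8,-4,0,0)$ & $28$ & $8,16,20,28$\\
$37$ & $(1,2,5,1,1,0)$ & $(39,19,8,-4,-8,2)$ & $28$ & $8,19,23$\\ \hline
\end{tabular}
\end{table}

Write $D(N_1)=p^2t$. Then $t\equiv0,1\pmod4$, and $t$ is a square modulo $p$. The projection of $N_1$ to $(\q T)^\perp$ is generated by a vector $u$ of norm $pt/4$. If $x\in N_1$ has norm $pm$, then its projection to $\q T$ lies in $pT^\#$ by \eqref{radical}. Therefore every integer $m$ represented by $N_2$ satisfies
\begin{equation}\label{key}
4m=G(\xi)+tz^2\qquad\text{for some }\xi\in\z^3,\ z\in\z .
\end{equation}

First, assume that $t=1$. Then $N_1$ is a maximal order $\cO$. The vector $\pi=2u$ has norm $p$ and lies in $pN_1^\#\subset N_1$. So the sublattice \eqref{radical} is $\cO\pi$, and $N_2\simeq N_1$. This contradicts $(\ast)$.

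Next, assume that $t=4$. If $p=17$, then $2\in E(N_2)$ by \eqref{key}, as required. In the same way, $2,3\in E(N_2)$ if $p=19$, and $5,7\in E(N_2)$ if $p=29$ or $37$, contrary to $(\ast)$. If $p=23$ or $31$, then $T=\langle1\rangle\perp R'$ with $D(R')=p$. The lattice $R'$ splits $N_1$: it is unimodular at all other primes, and at $p$ this follows from \eqref{radical}. Its complement has discriminant $4p$ and represents $1$, so $N_1\simeq R'\perp\langle1,p\rangle$. On each summand, $\lambda_p$ replaces the Gram matrix by its adjugate, which gives an isometric binary lattice. Hence $N_2\simeq N_1$, contrary to $(\ast)$.

Finally, assume that $t\ge5$. Then $1\in E(N_2)$ by \eqref{key}, and we are done if $p=17$. Otherwise, $N_2$ represents $2,3,\dots,10$ by $(\ast)$, and \eqref{key} leads to a contradiction as follows.
\begin{itemize}
\item If $p=19$, then $m=2$ forces $t=8$, which is not a square modulo $19$.
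\item If $p=29$, $31$ or $37$, then $m=3$ forces $t=12$. This is not a square modulo $29$ or $31$. For $p=37$, there is then no solution with $m=4$.
\item If $p=23$, then $m=5$ forces $t\in\{5,8,12,20\}$. The integers $5$ and $20$ are not squares modulo $23$. There is no solution with $m=7$ if $t=8$, and none with $m=10$ if $t=12$.
\end{itemize}
This completes the proof.
\end{proof}

\begin{lem}\label{one5}
If $(\ast)$ holds, $N_1$ is classical and $p\ge5$, then $p=5$, and $1$ or $2$ is an exception of $N_2$.
\end{lem}

\begin{proof}
In this proof, determinants and dual lattices are taken with respect to the integral bilinear form $b/2$. If $N_1$ contained $\langle1,1\rangle$, it would contain a ternary lattice of determinant at most $3<p$. So it contains $\langle1,2\rangle$. Add a vector of norm $5$ if $p\ge7$, and of norm $7$ if $p=5$. The resulting ternary lattice $T$ has determinant divisible by $p$, and at most $10$ or $14$, respectively. Thus $(p,\det T)$ is $(7,7)$, $(5,5)$ or $(5,10)$, and $T$ is
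$$
\langle1\rangle\perp[2,2,4],\qquad \langle1\rangle\perp[2,2,3]\qquad\text{or}\qquad\langle1,2,5\rangle .
$$
It is primitive, since its determinant is squarefree. Write $\det N_1=p^2t$, where $t$ is a square modulo $p$. The argument leading to \eqref{key} shows that every integer represented by $N_2$ is of the form
\begin{gather*}
7\xi_1^2+(4\xi_2^2-2\xi_2\xi_3+2\xi_3^2)+tz^2,\qquad
5\xi_1^2+(3\xi_2^2-2\xi_2\xi_3+2\xi_3^2)+tz^2,\\
\text{or}\qquad 5\xi_1^2+\tfrac52\xi_2^2+\xi_3^2+\tfrac t2z^2,
\end{gather*}
respectively.

In the first two cases, $T$ splits $N_1$ by \eqref{radical}. If $t=1$, then $N_1$ is the orthogonal sum of $\langle1,p\rangle$ and a binary lattice of determinant $p$, and $N_2\simeq N_1$ as before. Hence $t>1$ and $1\in E(N_2)$. If $p=7$, then $N_2$ has to represent $3$. This forces $t=3$, which is not a square modulo $7$.

In the third case, suppose that $N_2$ represents $2$. Then $t\in\{1,2,4\}$, and $t\ne2$ because $2$ is not a square modulo $5$. The sublattice $\langle1,5\rangle$ splits $N_1$. Its complement has determinant $5t$ and represents $2$, so it is $[2,2,3]$ or $\langle2,10\rangle$. In either case $N_2\simeq N_1$, contrary to $(\ast)$. Therefore $2\in E(N_2)$.
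\end{proof}

\begin{cor}\label{rate}
Let $N$ be of type $p$, let $e\in F(N)$, and let $c$ be the number of elements of $F(N)$ not exceeding $p^3e$.
\begin{itemize}
\item[(i)] If $p^{2/c}>288$, then $p=17$ and $e\le34$.
\item[(ii)] If $N$ is classical and $p^{2/c}>24$, then $p=5$ and $e\le10$.
\end{itemize}
\end{cor}

\begin{proof}
Consider the integers $m\le p^2e$ that are prime to $p$. Such an $m$ is an exception of $N$ if and only if $m\in F(N)$, and of $\lambda_p(N)$ if and only if $pm\in F(N)$. If $c\ge2$, then Lemma \ref{several} applies to one of the two lattices with $s=\lfloor c/2\rfloor$, which contradicts the hypothesis. Hence $c=1$, so that $p\ge17$ in (i) and $p\ge5$ in (ii).

Let $e'\in\{e,e/p\}$ be the part of $e$ prime to $p$. Among the integers $m$ above, one of the two lattices, say $N_2$, has the single exception $e'$, and the other, say $N_1$, has none. So $(\ast)$ holds. Lemmas \ref{one17} and \ref{one5} give the value of $p$ and show that $e'\le2$. Therefore $e\le2p$.
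\end{proof}

\section{The $j$-th exception of a quadratic form}

In this section, we prove \eqref{main}. We begin with the two extremal forms.

\begin{thm}\label{thm5}
The exceptions of $x^2+2y^2+5z^2+15w^2$ are exactly the integers $2\cdot5^{2j-1}$ with $j\ge1$.
\end{thm}

\begin{proof}
The lattice $N=\langle1,2,5,15\rangle$ is of type $5$, so by \eqref{chains} it suffices to show that $F(N)=\{10\}$. The lattice $\langle1,2,5\rangle$ has class number one, and its exceptions are the integers $5^{2i+1}m$ with $m\equiv\pm2\pmod5$ (see Section 4 of \cite{j}). So only the integers $5m$ with $m\equiv\pm2\pmod 5$ need to be considered. If $m\equiv2\pmod5$ and $m>2$, then $\langle1,2,5\rangle$ represents $5m-15$. If $m\equiv3\pmod5$ and $m>8$, then it represents $5m-60$. Finally, $N$ represents $15$ and $40=5^2+15$, but not $10$.
\end{proof}

\begin{thm}\label{thm17}
The exceptions of $x^2+xy+2y^2+2yz+3z^2+17w^2$ are exactly the integers $2\cdot17^{2j-1}$ with $j\ge1$.
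\end{thm}

\begin{proof}
The corresponding lattice is $N=T\perp\z\pi$, where $T=\z x_1+\z x_2+\z x_3$ is the first form in Table \ref{ternary} and $Q(\pi)=17$. The lattice
$$
\cO=N+\z\,\frac{x_3+\pi}2
$$
is integer-valued and has discriminant $17^2$. So it is a maximal order, with identity $x_1$, in the definite quaternion algebra $H$ ramified at $17$. In particular, $N$ is of type $17$. Put $N'=\lambda_{17}(N)$. The elements of $\cO$ with norm divisible by $17$ form the ideal $\cO\pi$, and hence
\begin{equation}\label{parity}
N=\{x\in\cO: 2\mid b(x,\pi)\},\qquad N'\simeq\{x\in\cO: 2\mid b(x,1)\}.
\end{equation}
Equation \eqref{key} holds for the values of $N'$, with $t=4$. So $N'$ does not represent $2$. By \eqref{chains}, it remains to show that $N$ represents every $n$ prime to $17$, and that $N'$ represents every such $n\ne2$. For $N$ we may assume that $n$ is squarefree. For $N'$ we may assume that $n$ is squarefree or twice the square of a prime.

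The vectors of $\cO$ outside $\z x_1+\z x_2\simeq[1,1,2]$ have norm at least $17/7$. Hence $\cO^\times=\{\pm1\}$, and $\cO$ has four elements of norm $2$. Thus exactly two of the three right ideals of norm $2$ are principal. By Eichler's formula the mass of $\cO$ is $16/12=1+1/3$, and a maximal order of $H$ has at most six units. So there is exactly one nonprincipal right ideal class, and its left order has six units.

Identify $\cO_2$ with $M_2(\z_2)$, and use hats for finite adeles. Let $U$ be the kernel of $\widehat\cO^\times\to \mathrm{GL}_2(\f_2)$, and put
$$
Y=H^\times\backslash\widehat H^\times/U .
$$
The group $\mathrm{GL}_2(\f_2)$, of order six, acts on $Y$ from the right. It has two orbits, which correspond to the ideal classes, with stabilizers of orders $1$ and $3$. Hence $|Y|=8$. Moreover, $H^\times\cap gUg^{-1}=\{\pm1\}$ for every $g$.

Let $m$ be prime to $34$. The Hecke operator $T_m$ on $Y$ is the matrix whose $([g],[g'])$-entry counts the cosets $\beta U$ such that $\beta\in\widehat\cO$, $\beta_2=1$, $Q(\beta)\in m\widehat\z^\times$ and $[g\beta]=[g']$. Its row sums are $\sigma(m)$, and it is symmetric because $\widehat\z^\times\subset U$. Since $Q(U)=\widehat\z^\times$, the only functions on $Y$ that factor through the reduced norm are the constants. By the Jacquet--Langlands correspondence \cite{jl}, the other eigenvalues of $T_m$ are Hecke eigenvalues of cusp forms of weight $2$. So they have absolute value at most $\tau(m)\sqrt m$. For a subset $S\subset Y$ of four elements, the components of the indicator functions of $S$ and of $\{[1]\}$ orthogonal to the constants have lengths $\sqrt2$ and $\sqrt{7/8}$. Therefore
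\begin{equation}\label{mix}
\sum_{y\in S}T_m(y,[1])\ge\frac12\bigl(\sigma(m)-\tau(m)\sqrt{7m}\bigr).
\end{equation}

Fix $u\in\{1,\pi\}$, and note that $u$ is a unit of $\cO_2$. For $i=0,1$, let $S_i$ be the image in $Y$ of
$$
\{\alpha\in\cO_2:\ \ord_2Q(\alpha)=i,\ \ b(\alpha,u)=\operatorname{tr}(\alpha\bar u)\equiv0\pmod 2\}.
$$
Four elements of $\mathrm{GL}_2(\f_2)$ have trace zero, so $|S_0|=4$. If $\ord_2Q(\alpha)=1$, then $\alpha$ has rank one modulo $2$. For $\gamma\in \mathrm{GL}_2(\f_2)$, the condition $\operatorname{tr}(\alpha\gamma\bar u)\equiv0$ then says that $\gamma$ sends one given nonzero vector of $\f_2^2$ to a given nonzero vector. It has two solutions, which differ by an involution. So they give two distinct points of $S_1$ in the orbit of $[\alpha]$. Both orbits occur, because both ideal classes contain an ideal of norm $2$. Hence $|S_1|\ge4$.

Assume that
\begin{equation}\label{large}
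\sigma(m)^2>7m\,\tau(m)^2 .
\end{equation}
By \eqref{mix}, for each $i$ there are $\alpha$ and $\beta$ as above and an element $x\in H^\times\cap\alpha\beta U$. Then $x\in\cO$, $Q(x)=2^im$ and $x\equiv\alpha\pmod{2\cO_2}$. By \eqref{parity}, both $N$ and $N'$ represent $m$ and $2m$.

For squarefree $m$, condition \eqref{large} says that the product of $(q+1)^2/(4q)$ over the prime factors $q$ of $m$ exceeds $7$. It fails only for
\begin{equation}\label{list}
m=1,3,5,7,11,13,15,19,21,23,33,35,39,55,65,105 .
\end{equation}
For the square of an odd prime, it fails only when $m=9$ or $25$. So we are left with the integers \eqref{list} and their doubles, and with $8$, $18$ and $50$. Apart from $2,5,35,46$ and $110$, each of them is of the form $a^2+vc^2$ with $a,c\in\z$ and $v\in V=\{3,6,7,14,17,22\}$. This is clear for $1,3,6,7,14,22$, and for the others we have
$$
\begin{array}{llll}
8=1+7,&10=4+6,&11=4+7,&13=1+12,\\
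15=9+6,&18=4+14,&19=16+3,&21=9+12,\\
23=16+7,&26=9+17,&30=16+14,&33=9+24,\\
38=16+22,&39=36+3,&42=36+6,&50=36+14,\\
55=49+6,&65=9+56,&66=49+17,&70=64+6,\\
78=64+14,&105=81+24,&130=4+126,&210=196+14.
\end{array}
$$

The vectors $x_1$, $2x_2-x_1$, $x_3$, $\pi$ span the sublattice $\langle1\rangle\perp[7,4,3]\perp\langle17\rangle$ of $N$, and $[7,4,3]\perp\langle17\rangle$ represents every element of $V$. Moreover, $N$ takes the values $2,5,35,46,110$ at
$$
(0,1,0,0),\quad(2,-1,1,0),\quad(1,2,1,1),\quad(-1,2,3,0),\quad(9,0,2,1).
$$
The vector $\pi$ and the vectors $(10,-3,1)$, $(-3,6,-2)$, $(2,-4,7)$ of $T$ span the sublattice $\langle1\rangle\perp(5,3,7,-4,2,-3)$ of $N'$. Its ternary summand takes the values $3,5,6,7,10,14,17,22$ at
\begin{gather*}
(0,1,0),\quad(1,0,0),\quad(0,1,1),\quad(0,0,1),\\
(-1,0,1),\quad(1,0,1),\quad(2,1,0),\quad(0,3,1).
\end{gather*}
So it represents every element of $V$, and $N'$ also represents $5$, $35=25+10$, $46=36+10$ and $110=100+10$. This completes the proof.
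\end{proof}

\begin{thm}\label{thm-main}
There is an effectively computable integer $j_0$ such that for every $j\ge j_0$ and every $\z$-lattice $L$,
$$
e_j(L)\le 2\cdot17^{2j-1},\qquad\text{and}\qquad e_j(L)\le2\cdot5^{2j-1}\ \text{ if $L$ is classical}.
$$
Both bounds are attained.
\end{thm}

\begin{proof}
The bounds are attained by Theorems \ref{thm5} and \ref{thm17}. Let $\ell=17$ for the first assertion and $\ell=5$ for the second. Let $j$ be large, $k=j+1$ and $n=e_j(L)$. We may assume that $n\ge\ell^{2j-1}$. Then Theorem \ref{structure} applies. Let $M$ and $n=ms^2$ be as in that theorem, and put $D=D(M)$.

For each divisor $d$ of $s$, the integer $md^2$ is an exception of $L$. Hence $\tau(s)\le j$. Let $p$ be a prime with the largest exponent $\alpha$ in $s$. Then $\alpha<j$, and every other exponent is at most $\sqrt j$. Since all prime factors of $s$ divide $D$, we have
$$
n=m'p^{2\alpha},\qquad \log m'=O(\sqrt j\log j),\qquad \log p=O(\log j).
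$$
As $n\ge5^{2j-1}$, it follows that $p$ is odd and $\alpha\gg j/\log j$. In particular, $\alpha$ exceeds $t=\ord_pD$.

Let $N=\{x\in\z[1/p]M: Q(x)\in\z\}$. Since $M_p$ is anisotropic, $N$ is a $\z$-lattice of type $p$ by 91:1 of \cite{om}. It is classical if $L$ is, and $p^tN\subset M\subset N$. Thus $n/p^{2t}$ is an exception of $N$. By \eqref{chains},
$$
n=ep^{2i}\qquad\text{for some $i\ge0$ and some $e\in F(N)$ with $e\le m'$}.
$$
Let $c$ be the number of elements of $F(N)$ not exceeding $p^3e$. They generate $c$ disjoint geometric progressions with ratio $p^2$, all contained in $E(N)\subset E(M)$. By Theorem \ref{structure}(ii), the terms less than $n/k^{C_3}$ are exceptions of $L$. Therefore
$$
j\ge \frac{c}{2\log p}\,\log\frac{n}{k^{C_3}p^3e}
\ge\frac{c}{2\log p}\Bigl(j\log\ell^2-O(\sqrt j\log j)\Bigr).
$$
For large $j$, this implies that $p^{2/c}>\ell^2-1$. By Corollary \ref{rate}, we have $p=\ell$ and $e\le2\ell$. Finally, $e,ep^2,\dots,ep^{2i}=n$ are all exceptions of $L$, so $i\le j-1$. Hence $n\le2\ell^{2j-1}$.
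\end{proof}

\begin{cor}
Let $j\ge j_0$. A form with fewer than $j$ exceptions up to $2\cdot17^{2j-1}$ has no further exception. Among the forms with exactly $j$ exceptions, the largest exception that occurs is $2\cdot17^{2j-1}$. For classical forms, both statements hold with $5$ in place of $17$.
\end{cor}

\begin{proof}
By Theorem \ref{thm-main}, we only need a form with exactly $j$ exceptions that attains the bound. Let $N$ be the lattice in Theorem \ref{thm17} or Theorem \ref{thm5}, and let $\ell=17$ or $5$ accordingly. The lattice $N\perp\langle2\ell^{2j+1}\rangle$ has the same values as $N$ below $2\ell^{2j+1}$, and it represents $2\ell^{2i-1}$ for every $i>j$. Hence its exceptions are $2\ell,2\ell^3,\dots,2\ell^{2j-1}$.
\end{proof}

\end{document}
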